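\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\net}[1]{\langle #1 \rangle}
\newcommand{\emsec}[1]{\medskip\noindent\emph{#1}}

\title{A Polynomial-Time Algorithm for Orienting a Mixed Graph\\ with a Shortest Round Trip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An orientation of a mixed graph gives a direction to each of its undirected edges. Given non-negative edge lengths and two vertices $s$ and $t$, the shortest round trip problem asks for an orientation that minimises the distance from $s$ to $t$ plus the distance from $t$ to $s$. For undirected graphs this is a minimum cost flow problem. Whether it can be solved in polynomial time for mixed graphs is a question on the Egres list of open problems. We answer it affirmatively. The problem contains the min-sum $2$-paths orientation problem, which goes back to Hassin and Megiddo [LAA, 1989]. For unweighted undirected graphs, Fenner, Lachish and Popa [TOCS, 2016] gave an approximation scheme for the latter problem, and a randomised exact algorithm follows from their work and that of Bj\"orklund and Husfeldt [SICOMP, 2019]. Our algorithm is exact and deterministic, and it allows mixed graphs and arbitrary lengths. It loosely resembles the oriented core method which Babu, Benson, Rajendraprasad and Vaka introduced to bound the oriented diameter.
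\end{abstract}

\section{Introduction}

A \emph{mixed graph} is a graph in which some edges are directed and the others are undirected. An \emph{orientation} of it is obtained by directing every undirected edge. Robbins \cite{robbins} characterised the undirected graphs that have a strongly connected orientation, and Boesch and Tindell \cite{bt} did the same for mixed graphs. The effect of an orientation on distances was first studied by Chv\'atal and Thomassen \cite{ct}. They showed that a bridgeless graph of diameter $d$ has an orientation of diameter at most $2d^2+2d$, and that finding an orientation of least diameter is NP-hard. Babu, Benson, Rajendraprasad and Vaka \cite{bbrv} lowered the leading coefficient to $1.373$, and Ai et al.\ \cite{ai} have recently brought it down to the optimal value $\frac12$. Bounds for mixed graphs were given in \cite{cgt,bbr}. Since it is hard to optimise over all pairs of vertices at once, it is natural to ask what can be done for one prescribed pair, in both directions.

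We need some notation to state the question. Throughout, $G$ is a loopless mixed graph with $n$ vertices and $m$ edges, and parallel edges are allowed. A directed edge provides one \emph{arc}. An undirected edge provides two arcs $\alpha$ and $\bar\alpha$, one in each direction, which we call \emph{opposite}. Paths, walks and cycles follow the directions of arcs unless stated otherwise. Every arc $\alpha$ has a non-negative integer \emph{length} $c(\alpha)$, written in binary; rational lengths can be scaled to this form. Opposite arcs may have different lengths. An orientation $\vec G$ keeps exactly one arc of each edge, and $d_{\vec G}(u,v)$ is the length of a shortest path from $u$ to $v$ in it. The \emph{round trip distance} of two vertices is
\[
\rho(s,t)=\min\{\,d_{\vec G}(s,t)+d_{\vec G}(t,s) : \vec G \text{ is an orientation of } G\,\},
\]
which may be infinite.

The problem \emph{Orientation with shortest round trip} of the Egres Open collection \cite{egres} asks whether an orientation attaining $\rho(s,t)$ can be found in polynomial time. If every edge is directed, two shortest path computations give the answer. If every edge is undirected and lengths do not depend on direction, one needs two edge-disjoint $s$--$t$ paths of least total length \cite{suurballe}. Neither approach works for mixed graphs. A shortest path from $s$ to $t$ and a shortest path back may need the same edge in opposite directions, and the return path cannot be reversed to become part of a flow.

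A closely related problem goes back to Hassin and Megiddo \cite{hm}. In the \emph{min-sum $2$-paths orientation problem} we are given two pairs $(s_1,t_1)$ and $(s_2,t_2)$, and we must minimise $d_{\vec G}(s_1,t_1)+d_{\vec G}(s_2,t_2)$. Hassin and Megiddo showed how to decide, in an undirected graph, whether both distances can be preserved exactly. Arkin and Hassin \cite{ah} showed how to decide, in a mixed graph, whether both can be kept finite. For the minimisation problem, Fenner, Lachish and Popa \cite{flp} gave a polynomial-time approximation scheme in unweighted undirected graphs, and a reduction to finding two edge-disjoint paths of least total length. Together with the algebraic algorithm of Bj\"orklund and Husfeldt \cite{bh}, their reduction gives the following result.

\begin{theorem}\label{thm:known}\cite{flp,bh}
The min-sum $2$-paths orientation problem in unweighted undirected graphs can be solved in randomised polynomial time.
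\end{theorem}

To our knowledge, no polynomial-time algorithm was known for either problem in mixed graphs, even with unit lengths.

Our algorithm loosely resembles the method of Babu, Benson, Rajendraprasad and Vaka \cite{bbrv}. They sort the vertices into levels according to distances. They then build an oriented core from the edges that join different levels and from shortest paths leading to and from these edges, and they handle the rest of the graph after contracting the core. We also sort the vertices into levels, with $\rho$ in place of the ordinary distance. Our levels are not known in advance, and are produced one at a time as the core grows. Settling vertices in increasing order of a label is Dijkstra's idea, and Suurballe and Tarjan \cite{st} used it for pairs of disjoint paths. Dynamic programming over a chain of cuts, with the crossing edges as the state, is familiar from the work of Traub and Vygen \cite{tv} and Zenklusen \cite{zenklusen} on the path TSP. There the relevant cuts are crossed by few edges. Here we have no such bound. The main new step is to show that, at sufficiently many cuts, all the crossing arcs can be read off from two shortest paths.

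\subsection*{Our Results}

In Section~\ref{sec:main} we show that an orientation with a shortest round trip can be found in deterministic polynomial time in every mixed graph with non-negative lengths (Theorem~\ref{thm:main}). This settles the question in \cite{egres}. In Section~\ref{sec:pairs} we deduce the same for the min-sum $2$-paths orientation problem (Theorem~\ref{thm:pairs}). This removes the randomisation from Theorem~\ref{thm:known} and extends it to mixed graphs and arbitrary lengths. We also show that the problem becomes NP-hard if the two paths are measured by different length functions (Theorem~\ref{thm:hard}). The degree of our polynomial is large, and we have made no attempt to reduce it.

\section{Shortest Round Trips in Mixed Graphs}\label{sec:main}

We work with integer vectors indexed by the arcs, and we identify a path or a walk with the vector that counts its arcs. The \emph{cost} of a vector $x$ is $c(x)=\sum_\alpha c(\alpha)x(\alpha)$. A non-negative vector $x$ \emph{uses} $\alpha$ if $x(\alpha)>0$. It is \emph{consistent} if it does not use two opposite arcs. It is \emph{balanced} at a vertex if its sums over the entering arcs and the leaving arcs are equal, and it is a \emph{circulation} if it is balanced at every vertex. The \emph{support} of a circulation is the undirected multigraph formed by the edges that have a used arc. A consistent circulation is a sum of consistent cycles, and each of these forms a cycle of the support.

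For any integer vector $z$, define $\net{z}$ by
\[
\net{z}(\alpha)=\max\{z(\alpha)-z(\bar\alpha),\,0\},
\]
where $z(\bar\alpha)$ is read as $0$ if $\alpha$ comes from a directed edge. This vector is always consistent. If $x$ is a circulation, then $\net{x}$ arises by cancelling opposite arcs against each other, so it is a circulation of cost at most $c(x)$. If $x$ is consistent, then $\net{x}=x$.

A \emph{round trip} between $s$ and $t$ is a consistent vector $P+Q$, where $P$ is a path from $s$ to $t$ and $Q$ is a path from $t$ to $s$. The two paths may share arcs. Every round trip is contained in some orientation, so $\rho(s,t)$ is the least cost of a round trip. It therefore suffices to find a cheapest round trip.

It is convenient to remove ties. Number the arcs $\alpha_1,\dots,\alpha_M$ and replace $c(\alpha_i)$ by $2^{M+2}c(\alpha_i)+2^i$. A round trip uses each arc at most twice, so the terms $2^i$ contribute less than $2^{M+2}$ to its cost. Thus a cheapest round trip for the new lengths is also cheapest for the old ones. For the rest of this section we may hence assume that \emph{all lengths are positive, and paths with different arc sets have different lengths}.

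\subsection{Adding a Cycle to a Round Trip}

Two consistent circulations may disagree on the direction of many edges. The next lemma shows that such disagreements can be removed without any increase in cost. We contract the parts that are already oriented, and orient what remains in one of two mutually reverse ways.

\begin{lemma}\label{lem:repair}
Let $x$ be a circulation whose support is connected, is bridgeless, and contains $s$ and $t$. Then there is a round trip between $s$ and $t$ of cost at most $c(x)$.
\end{lemma}

\begin{proof}
Let $H$ be the support of $x$ and let $y=\net{x}$. Call an edge of $H$ \emph{idle} if $y$ uses none of its arcs. An idle edge $e$ is undirected, and $x$ uses both of its arcs. Writing $\ell(e)$ for the sum of the lengths of these two arcs, we have
\begin{equation}\label{eq:idle}
c(y)+\sum_{e\text{ idle}}\ell(e)\le c(x).
\end{equation}
Delete the idle edges from $H$, and call the resulting components \emph{pieces}. A piece may be a single vertex. The restriction $y_K$ of $y$ to a piece $K$ is a circulation with connected support, so it is the vector of a closed walk. Hence any two vertices $a,b$ of $K$ are joined by a walk from $a$ to $b$ and a walk from $b$ to $a$ which use only arcs used by $y_K$, and whose costs add up to at most $c(y_K)$. If $s$ and $t$ lie in the same piece, this proves the lemma.

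Otherwise contract every piece of $H$ to a vertex. The resulting multigraph is connected and bridgeless, and all of its edges are idle. By Menger's theorem it has two edge-disjoint undirected paths $\Pi_1$ and $\Pi_2$ between the pieces of $s$ and $t$. Follow $\Pi_i$ forwards and backwards, and cross each piece on it by the two walks described above. This gives a walk $P_i$ from $s$ to $t$ and a walk $Q_i$ from $t$ to $s$. Since $\Pi_i$ visits each piece at most once,
\[
c(P_i)+c(Q_i)\le c(y)+\sum_{e\in\Pi_i}\ell(e).
\]
The vectors $P_1+Q_2$ and $P_2+Q_1$ are both consistent, because each of them uses only arcs used by $y$ and at most one arc of every idle edge. By \eqref{eq:idle}, their costs add up to at most $2c(x)$. Take the cheaper of the two and shorten its walks to paths.
\end{proof}

Now let $X$ be a round trip between $s$ and $u$, and let $C$ be a consistent cycle through $u$ and $v$. The support of $X+C$ is connected and contains $s$ and $v$. It is bridgeless, since it is a union of cycles. Also, $X+C$ uses each arc at most three times, so the proof of Lemma~\ref{lem:repair} can be carried out on it in polynomial time. We obtain the following corollary.

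\begin{corollary}\label{cor:cycle}
If a consistent cycle $C$ passes through $u$ and $v$, then $\rho(s,v)\le\rho(s,u)+c(C)$. Given $C$ and a round trip $X$ between $s$ and $u$, a round trip between $s$ and $v$ of cost at most $c(X)+c(C)$ can be found in polynomial time.
\end{corollary}

\subsection{Cores and Covers}

Fix the vertex $s$. A \emph{core} is a sequence of distinct vertices $v_1=s,v_2,\dots,v_k$ such that $\rho(s,v_k)$ is finite and
\[
\rho(s,v_1)\le\rho(s,v_2)\le\dots\le\rho(s,v_k)\le\rho(s,v)\qquad\text{for every other vertex } v.
\]
Suppose that we have a core with $k<n$, and that we wish to extend it by one vertex. The \emph{level} of a vertex is $L(v_i)=i$ inside the core, and $L(v)=k+1$ outside it. For $0\le h\le k+1$, the \emph{cut} $\delta_h$ is the set of arcs, in either direction, with one end of level at most $h$ and the other end of level greater than $h$. Thus $\delta_0$ and $\delta_{k+1}$ are empty. Put
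\[
R=\min\{\rho(s,v): L(v)=k+1\}.
\]
A \emph{cover} is a consistent circulation that uses at least one arc from each of $\delta_1,\dots,\delta_k$. Its support is not required to be connected.

Every round trip between $s$ and a vertex of level $k+1$ is a cover. In particular, if $R$ is finite, then there is a cover of cost $R$. We now show that no cover is cheaper.

Let $x$ be any cover, and write it as a sum of consistent cycles. Let $C_1$ be one of these cycles that meets $\delta_k$, and let $u_1$ be its vertex of least level. Then $L(u_1)\le k$. As long as $u_i\ne s$, choose a cycle $C_{i+1}$ of the sum that meets $\delta_{L(u_i)-1}$, and let $u_{i+1}$ be its vertex of least level. We have $L(u_{i+1})<L(u_i)$, and $C_{i+1}$ also contains a vertex $w$ with $L(w)\ge L(u_i)$. By the definition of a core and Corollary~\ref{cor:cycle},
\[
\rho(s,u_i)\le\rho(s,w)\le\rho(s,u_{i+1})+c(C_{i+1}).
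\]
The levels of $u_1,u_2,\dots$ strictly decrease. So the chosen cycles are distinct, and the process ends at $s$. Adding the inequalities gives $\rho(s,u_1)\le c(x)-c(C_1)$. Finally, $C_1$ contains a vertex $v$ of level $k+1$, and Corollary~\ref{cor:cycle} gives $R\le\rho(s,v)\le\rho(s,u_1)+c(C_1)\le c(x)$. This proves the next lemma.

\begin{lemma}\label{lem:cover}
A cover exists if and only if $R$ is finite, and then the least cost of a cover is $R$. Moreover, let a cover $x$ be written as a sum of consistent cycles, let $C$ be one of them that meets $\delta_k$, and let $u$ be the vertex of least level on $C$. Then $u$ is in the core and $\rho(s,u)+c(C)\le c(x)$.
\end{lemma}

It remains to find a cheapest cover. This is done by the following algorithm.

\subsection{Algorithm {\sc CheapestCover}}

\emsec{Input:} A mixed graph $G$ with arc lengths, and a core $v_1,\dots,v_k$ with $k<n$.

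\emsec{Output:} A cover of least cost, or a report that there is no cover.

\emsec{Terminology:} For $0\le i<j\le k+1$, the \emph{band} $U_{i,j}$ is the set of vertices $v$ with $i<L(v)\le j$. An arc incident with this band either has both ends in it or belongs to $\delta_i\cup\delta_j$. An arc with both ends in the band does not belong to any $\delta_h$ with $h\le i$ or $h\ge j$. For $p,q\in U_{i,j}$, let $S_{i,j}(p,q)$ be the unique shortest path from $p$ to $q$ in $G[U_{i,j}]$, if there is such a path. It has no arcs when $p=q$. A \emph{state} will be a pair $(h,y)$, where $y$ is a consistent vector on the arcs of $\delta_h$.

\emsec{Stage $1$.} Create the two states $(0,0)$ and $(k+1,0)$. Then consider every band $U_{i,j}$, every vertex $p\in U_{i,j}$, and every arc $\alpha$ of $G[U_{i,j}]$, say from $q'$ to $q$, such that $S_{i,j}(p,q')$ exists. Put
\[
T=S_{i,j}(p,q')+\alpha\qquad\text{and}\qquad S=S_{i,j}(p,q).
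\]
For each $h$ with $i<h<j$, let $y$ be the restriction of $\net{T-S}$ to $\delta_h$. If $y\ne0$, create the state $(h,y)$.

\emsec{Stage $2$.} Consider every two states $(i,y)$ and $(j,y')$ with $i<j$ such that $y$ and $y'$ agree on $\delta_i\cap\delta_j$. Let $z$ be the vector on $\delta_i\cup\delta_j$ that extends both. Consider every path $S=S_{i,j}(p,q)$ with the following property.
\begin{itemize}
\item[(a)] Each cut $\delta_h$ with $i<h<j$ contains an arc used by $S+z$.
\end{itemize}
For this path, look for a cheapest non-negative integer vector $f$ on the arcs of $G[U_{i,j}]$ such that
\begin{itemize}
\item[(b)] $f$ uses every arc of $S$, and uses no arc opposite to an arc of $S$, and
\item[(c)] $f+z$ is balanced at every vertex of $U_{i,j}$.
\end{itemize}
This is a minimum cost flow problem with integer supplies and lower bounds. If it is feasible, add a \emph{link} from $(i,y)$ to $(j,y')$, with label $f$ and weight
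\begin{equation}\label{eq:weight}
c(f)+\sum_{\alpha\in\delta_j\setminus\delta_i}c(\alpha)\,y'(\alpha).
\end{equation}

\emsec{Stage $3$.} The states and links form an acyclic digraph. Find a sequence of links of least total weight from $(0,0)$ to $(k+1,0)$. If there is no such sequence, report that there is no cover. Otherwise let its states be $(h_0,y_0),\dots,(h_r,y_r)$. The bands $U_{h_{a-1},h_a}$, $1\le a\le r$, partition $V(G)$. Output the vector $x$ that equals $y_a$ on $\delta_{h_a}$ for each $a$, and equals the label of the $a$th link on the arcs inside the $a$th band.

\subsubsection*{Feasibility of the output}

An arc with ends in two different bands lies in $\delta_{h_a}$ for a non-empty set of consecutive indices $a$. Consecutive states agree on their common arcs, so $x$ is well defined. By (c), it is a circulation.

Two opposite arcs have the same ends, so they take their values from a single vector $y_a$ or from a single label $f$. Each $y_a$ is consistent. Suppose that a label $f$ used two opposite arcs. By (b), neither of them lies on $S$. Subtracting one from both would then preserve (b) and (c) and lower the cost, which is impossible. Hence $x$ is consistent.

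For $0<a<r$, the vector $x$ uses an arc of $\delta_{h_a}$ because $y_a\ne0$. It uses an arc of each of the other cuts among $\delta_1,\dots,\delta_k$ by (a) and (b). Finally, the weight \eqref{eq:weight} is the cost of $x$ on exactly those arcs whose end of smaller level lies in $U_{i,j}$. So every arc is charged once, and we have the following lemma.

\begin{lemma}\label{lem:sound}
If Algorithm {\sc CheapestCover} outputs a vector $x$, then $x$ is a cover, and $c(x)$ is the total weight of the sequence of links chosen in Stage~$3$.
\end{lemma}

\subsubsection*{Cost of the output}

Suppose that $R$ is finite. Fix a round trip $W=P+Q$ of cost $R$, where $P$ is a path from $s$ to a vertex of level $k+1$. By Lemma~\ref{lem:cover}, $W$ is a cheapest cover. Let $W_h$ be the restriction of $W$ to $\delta_h$. Call an index $h$ \emph{visible} if $(h,W_h)$ is one of the states created in Stage~$1$. The indices $0$ and $k+1$ are visible. The next lemma is the main step of the analysis.

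\begin{lemma}\label{lem:visible}
Let $i<j$ be consecutive visible indices. Then every subpath of $P$ that lies in $U_{i,j}$ is a shortest path in $G[U_{i,j}]$.
\end{lemma}

\begin{proof}
Suppose not, and let $T$ be a counterexample with the fewest arcs. Let $T$ start at $p$, and let its last arc $\alpha$ go from $q'$ to $q$. By minimality, $T=S_{i,j}(p,q')+\alpha$. Put $S=S_{i,j}(p,q)$, so that $c(S)<c(T)$.

The vector $x=W-T+S$ is a circulation of cost less than $R$. Hence $\net{x}$ is a consistent circulation of cost less than $R$. By Lemma~\ref{lem:cover} it is not a cover, so it vanishes on $\delta_h$ for some $h$ with $1\le h\le k$.

If $h\le i$ or $h\ge j$, then neither $S$ nor $T$ meets $\delta_h$. In that case $\net{x}$ equals $W_h$ on $\delta_h$, and $W_h\ne0$. Therefore $i<h<j$.

Since $x$ is non-negative and $\net{x}$ vanishes on $\delta_h$, we have $x(\beta)=x(\bar\beta)$ for every $\beta\in\delta_h$. Here, as before, a missing opposite arc has value $0$. This says that
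\[
W(\beta)-W(\bar\beta)=(T-S)(\beta)-(T-S)(\bar\beta)\qquad\text{for every }\beta\in\delta_h .
\]
Taking positive parts and using $W=\net{W}$, we see that $W_h$ is the restriction of $\net{T-S}$ to $\delta_h$. As $W_h\ne0$, Stage~$1$ creates the state $(h,W_h)$ when it considers $U_{i,j}$, $p$ and $\alpha$. So $h$ is a visible index strictly between $i$ and $j$, a contradiction.
\end{proof}

Let $i<j$ again be consecutive visible indices. The vectors $W_i$ and $W_j$ agree on $\delta_i\cap\delta_j$, so Stage~$2$ considers the states $(i,W_i)$ and $(j,W_j)$. We show that it links them.

Let $b$ be the first vertex of $P$ of level greater than $j$; if $j=k+1$, let $b$ be the last vertex of $P$. Let $a$ be the last vertex of $P$ before $b$ of level at most $i$; if $i=0$, let $a=s$. Write $P'$ for the subpath of $P$ from $a$ to $b$. For each $h$ with $i<h<j$ we have $L(a)\le h<L(b)$, so $P'$ meets $\delta_h$.

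All internal vertices of $P'$ lie in $U_{i,j}$. Hence the vertices of $P'$ in this band form a subpath $S$ of $P$, unless there are none. If there are none, let $S$ be any single vertex of the band. By Lemma~\ref{lem:visible}, $S$ is one of the paths $S_{i,j}(p,q)$. Every arc of $P'$ outside $S$ lies in $\delta_i\cup\delta_j$, and so it is used by $z$. Thus (a) holds.

Since $W$ is a consistent circulation that uses every arc of $S$, its restriction to $G[U_{i,j}]$ satisfies (b) and (c). So Stage~$2$ adds a link from $(i,W_i)$ to $(j,W_j)$. The weight of this link is at most the cost of $W$ on the arcs whose end of smaller level lies in $U_{i,j}$.

Following these links through all the visible indices, we get a sequence from $(0,0)$ to $(k+1,0)$ of total weight at most $c(W)=R$. Together with Lemmas~\ref{lem:cover} and~\ref{lem:sound}, this gives the following.

\begin{lemma}\label{lem:correct}
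If $R$ is finite, Algorithm {\sc CheapestCover} outputs a cover of cost $R$. Otherwise it reports that there is no cover.
\end{lemma}

\subsubsection*{Running time}

A state created in Stage~$1$ is determined by $i$, $j$, $h$, $p$ and $\alpha$. So there are $O(n^4m)$ states, and the entries of their vectors are at most $2$. Stage~$2$ examines at most $n^2$ paths for each pair of states. It therefore solves $O(n^{10}m^2)$ minimum cost flow problems. An integer optimum of each can be found in strongly polynomial time \cite{tardos}. The remaining work consists of polynomially many shortest path computations and comparisons of vectors.

\subsection{The Main Theorem}

We can now grow the core until it contains every vertex at finite round trip distance from $s$.

\begin{theorem}\label{thm:main}
Given a mixed graph $G$ with non-negative arc lengths and two vertices $s$ and $t$, an orientation $\vec G$ that minimises $d_{\vec G}(s,t)+d_{\vec G}(t,s)$ can be found in deterministic polynomial time.
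\end{theorem}

\begin{proof}
We maintain a core and, for each vertex $u$ in it, a round trip $X_u$ between $s$ and $u$ of cost $\rho(s,u)$. Initially the core is the single vertex $s$, and $X_s=0$.

While $t$ is not in the core, run Algorithm {\sc CheapestCover}. If it reports that there is no cover, then $\rho(s,t)$ is infinite by Lemma~\ref{lem:correct}, and we return any orientation. Otherwise we obtain a cover $x$ of cost $R$. Take an arc of $\delta_k$ used by $x$, and find a cycle $C$ through it that consists of arcs used by $x$. Then $x-C$ is a consistent circulation, so $C$ belongs to a decomposition of $x$ into consistent cycles. Let $u$ be the vertex of least level on $C$, and let $v$ be a vertex of level $k+1$ on $C$.

By Lemma~\ref{lem:cover}, $c(X_u)+c(C)\le R$. By Corollary~\ref{cor:cycle}, we can compute a round trip $X_v$ between $s$ and $v$ of cost at most $R$. The definition of $R$ now gives $c(X_v)=\rho(s,v)=R$. Hence appending $v$ produces a longer core.

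There are at most $n-1$ rounds, and each takes polynomial time. Once $t$ is in the core, we direct the edges used by $X_t$ as $X_t$ uses them, and direct the other undirected edges arbitrarily.
\end{proof}

\begin{remark}
The number of arithmetic operations is bounded by a polynomial in $n$ and $m$ alone. If the process is continued for as long as a cover exists, then a single run finds $\rho(s,v)$, and an optimal orientation for $v$, for every vertex $v$.
\end{remark}

\section{Orientations for Two Pairs of Terminals}\label{sec:pairs}

In this section we are given two ordered pairs $(s_1,t_1)$ and $(s_2,t_2)$ of vertices of a mixed graph $G$.

\subsection{One Length Function}

Form a mixed graph $G'$ from $G$ by adding two new vertices $s$ and $t$, and four directed edges $s\to s_1$, $t_1\to t$, $t\to s_2$ and $t_2\to s$ of length zero. The orientations of $G$ correspond to those of $G'$. A path from $s$ to $t$ in $G'$ consists of a path from $s_1$ to $t_1$ in $G$ and two of the new edges. Likewise, a path from $t$ to $s$ consists of a path from $s_2$ to $t_2$ in $G$ and the other two new edges. The converse statements also hold. So, for every orientation,
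\[
d_{\vec G'}(s,t)+d_{\vec G'}(t,s)=d_{\vec G}(s_1,t_1)+d_{\vec G}(s_2,t_2).
\]
Applying Theorem~\ref{thm:main} to $G'$ gives the following theorem.

\begin{theorem}\label{thm:pairs}
The min-sum $2$-paths orientation problem can be solved in deterministic polynomial time in mixed graphs with non-negative arc lengths.
\end{theorem}

An orientation preserves both distances if and only if it attains the sum of the two distances in $G$. Hence Theorem~\ref{thm:pairs} also extends the test of Hassin and Megiddo \cite{hm} to mixed graphs.

\subsection{Two Length Functions}

In the proof of Lemma~\ref{lem:repair}, parts of the outward path and the return path exchange roles. This is harmless only because both paths are measured by the same lengths. The next theorem shows that this assumption cannot be dropped. We use the result of Fortune, Hopcroft and Wyllie \cite{fhw} that the following problem is NP-complete: given a digraph and four distinct vertices $a_1,b_1,a_2,b_2$, decide whether there are vertex-disjoint paths from $a_1$ to $b_1$ and from $a_2$ to $b_2$.

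\begin{theorem}\label{thm:hard}
Suppose that the distance from $s_1$ to $t_1$ is measured by a length function $c_1$, and the distance from $s_2$ to $t_2$ by a length function $c_2$, both with values in $\{0,1\}$. Then it is NP-complete to decide whether a mixed graph has an orientation in which both distances are zero.
\end{theorem}

\begin{proof}
The problem is clearly in NP. Let $D$ be a digraph with distinct vertices $a_1,b_1,a_2,b_2$. For each vertex $v$ of $D$, create two vertices $v'$ and $v''$, and join them by an undirected edge of length zero in both functions. For each arc $uv$ of $D$, add a red directed edge from $u''$ to $v'$ and a blue directed edge from $u'$ to $v''$. Red edges have $c_1=0$ and $c_2=1$. Blue edges have $c_1=1$ and $c_2=0$. Put $(s_1,t_1)=(a_1',b_1'')$ and $(s_2,t_2)=(a_2'',b_2')$.

A path from $s_1$ to $t_1$ of $c_1$-length zero alternates between undirected and red edges. Such paths correspond to the paths from $a_1$ to $b_1$ in $D$, and they go from $v'$ to $v''$ for every vertex $v$ of the corresponding path. In the same way, the paths from $s_2$ to $t_2$ of $c_2$-length zero correspond to the paths from $a_2$ to $b_2$ in $D$, and they go from $v''$ to $v'$. So one orientation contains a path of each kind if and only if $D$ has the two vertex-disjoint paths.
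\end{proof}

Our argument does not extend to three or more pairs with a common length function, and we leave that case open.

\end{document}
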